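# Classification of Fundamental Gap Solitons in Spin-Orbit-Coupled Bose-Einstein Condensates in Optical Lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two families of fundamental gap solitons have been found numerically in the second gap of a Raman-coupled condensate in an optical lattice. We give a rigorous theory of these modes and show that the two families are not the complete list. At zero detuning and any lattice depth, there is at most one fundamental soliton of each parity and at most one pair of spontaneously spin-polarized ones. In deep lattices both parity families exist, and the $n$th gap contains at least $n$ fundamental solitons. Wherever the actions of the two families cross, at least six solitons coexist, including the polarized pair. We prove that arbitrarily many crossings occur and give conditions under which the polarized solitons are spectrally stable. At nonzero detuning we obtain a sharp bound on the polarization.

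## I. Introduction

A periodic potential can bind a repulsive Bose-Einstein condensate (BEC) into a bright soliton whose chemical potential lies between two Bloch bands [1,2]. For a single component, such gap solitons bifurcate from band edges [3], and the $n$th gap is expected to hold $n$ fundamental families localized on one site [4]. Variational methods give at least one soliton throughout each gap [5], and the tight-binding limit has been justified [6].

Spin-orbit coupling [7] ties the spin to the motion and can be combined with a lattice [8]. Gap solitons in this setting were first sorted by symmetry in Ref. [9]. For the experiment of Ref. [8], Zhang, Xu and Busch [10] computed two fundamental families in the second gap. At zero detuning these are unpolarized and have opposite spin-dependent parity. At nonzero detuning they have opposite polarization.

Related work treats tight-binding models [11], spin-1 condensates [12], flat bands [13], and moiré and three-dimensional lattices [14]. Broken symmetry has been seen numerically for spin-dependent interactions [11,12] and for extended density waves [15]. It is also familiar from the plane-wave phase of the uniform gas [16]. These soliton studies rely on numerics or reduced models, and the rigorous results of Ref. [17] concern trapped ground states. To our knowledge, neither the existence of the two families nor the number of fundamental solitons has been established.

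Here we address both questions for the full equations of Ref. [10]. Our uniqueness theorem holds for every lattice depth and coupling. Our existence theorem needs a deep lattice, but it allows arbitrary spin-orbit coupling, a Raman coupling comparable to the depth, and nonlinearity that mixes the bands. We also find that spin-independent interactions alone produce stable polarized solitons at zero detuning. The main tool is an indefinite version of the convexity in the density that is used for trapped ground states [18].

Section II fixes the model, and Sec. III determines the parity of the lowest Bloch waves. Sections IV and V treat zero and nonzero detuning. Section VI concludes.

## II. Model

In the units of Ref. [10], the Gross-Pitaevskii equations are $i\partial_t\Phi=H\Phi+|\Phi|^2\Phi$, where

$$
H=-\tfrac12\nabla^2+v\sin^2z+\tfrac{\delta}{2}\sigma_z+\tfrac{\Omega}{2}\sigma_x,\qquad \nabla=\partial_z+i\gamma\sigma_z .
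$$

Here $v>0$ is the lattice depth, $\gamma$ the spin-orbit strength, $\Omega$ the Rabi frequency and $\delta$ the detuning. Our energies exceed those of Ref. [10] by the constant $(\gamma^2+v)/2$. We put $B=\sqrt{\delta^2+\Omega^2}$.

A gap soliton is a nonzero $\phi\in H^1(\mathbb R,\mathbb C^2)$ with

$$
A\phi=0,\qquad A=H-\mu+\rho,\qquad \rho=|\phi|^2, \tag{1}
$$

where $\mu$ lies in a gap of $H$. Solitons are counted up to a constant phase. The norm and the polarization are

$$
N=\int\rho\,dz,\qquad S=\frac1N\int\left(|\phi_2|^2-|\phi_1|^2\right)dz .
$$

As in Ref. [10], a soliton is *unpolarized* if $|\phi_1|\equiv|\phi_2|$, and *polarized* otherwise.

Square brackets denote quadratic forms, $\|\cdot\|$ is the $L^2$ norm, and $Q$ is the form of $H-\mu$. Solitons are critical points of the action $J[\phi]=Q[\phi]+\frac12\int\rho^2$. On a soliton, $J=-\frac12\int\rho^2$.

The spin-dependent parity and the time reversal are

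$$
\mathcal P\phi(z)=\sigma_x\phi(-z),\qquad \mathcal T\phi=\sigma_x\bar\phi .
$$

They commute with each other, and each reverses the sign of $\delta$ in $H$. Thus both are symmetries at $\delta=0$, and $\mathcal{PT}$ is always one. We call $f$ *$\mathcal T$-real* if $\mathcal Tf=f$, that is, $f=(u,\bar u)^T$. For two such functions, $f^\dagger h$ is real at every point.

## III. Linear Bloch spectrum and the parity of the Bloch waves

Let $\mu$ lie in the open gap between bands $n$ and $n+1$. At $\delta=0$, let $n_\lambda$ be the number of Bloch waves below $\mu$ with quasimomentum $k=0$ and parity $\lambda=\pm1$. Put $\lambda_0=-1$ for $\Omega>0$ and $\lambda_0=1$ otherwise.

**Theorem 1.** *For $\delta=0$ and all $\gamma,\Omega,v$, one has $n_{\lambda_0}\ge1$. If $n\ge2$, then also $n_{-\lambda_0}\ge1$. In particular, $n_+=n_-=1$ in the second gap.*

*Proof.* We adapt Courant's nodal argument. Conjugation by $\sigma_z$ reverses both $\Omega$ and $\mathcal P$, so assume $\Omega\le0$. In the basis $e^{2imz}|s\rangle$, $s=\pm$, the $k=0$ Hamiltonian is a ladder with elements $-v/4$ along the legs and $\Omega/2$ on the rungs. Parity acts as $(m,s)\mapsto(-m,-s)$.

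If $f$ is a ground state, so is $|f|+\mathcal P|f|$, with the modulus taken entrywise. This vector is even, and it is strictly positive by the Perron-Frobenius theorem.

Let $f$ be a real eigenvector for the second even level $E$, with sign chosen so that $f(0,+)=f(0,-)\ge0$. It is orthogonal to a positive vector, so its negative part is nonzero. Hence $f=f^+-h-\mathcal Ph$, where $f^+,h\ge0$ have disjoint supports and $h\ne0$ is supported in $m>0$. The Hamiltonian does not couple $h$ to $\mathcal Ph$, so

$$
(H-E)[h]=\langle h,Hf^+\rangle\le0 .
$$

The odd vector $h-\mathcal Ph$ therefore has energy at most $E$. So whenever two even levels lie below $\mu$, an odd level does too. ∎

We now allow any $\delta$. Let $E_1\le E_2\le\cdots$ be the Dirichlet eigenvalues of $H$ in the cell $I=(-\pi/2,\pi/2)$. By the min-max principle, $E_j$ is not below the top of band $j$. Define

$$
d=\mu-E_n,\qquad g=\min(\text{band }n+1)-\mu,\qquad D=\mu-\min\operatorname{spec}H .
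$$

Throughout we assume $d>0$. In deep lattices this excludes only an exponentially thin part of the gap (Sec. IV C). The operator $H-\mu$ has no spectrum in $(-d,g)$.

Let $Y_0$ be the span of the $n$ lowest Dirichlet orbitals, extended by zero. Let $Y$ be the closed span of their translates to all *other* cells. Then $Q\le-d\|\cdot\|^2$ on $Y_0\oplus Y$, and the $L^2$ and $H^1$ norms are equivalent there. Let $\Pi$ be the spectral projection onto the $n$ lowest bands.

**Lemma 1.** *$\Pi$ maps $Y_0\oplus Y$ isomorphically onto $\operatorname{Ran}\Pi$. Hence $\Pi Y$ has codimension $n$ in $\operatorname{Ran}\Pi$. At $\delta=0$, the parity-$\lambda$ part of $Y_0$ has dimension $n_\lambda$, and the codimension in that sector is $n_\lambda$.*

*Proof.* In each Bloch fiber both spaces have dimension $n$, and

$$
-d\|y\|^2\ge Q[y]\ge Q[\Pi y]\ge-D\|\Pi y\|^2 .
$$

The fiber maps are thus bijective, with uniformly bounded inverses. At $\delta=0$ the map at $k=0$ commutes with $\mathcal P$, which gives the dimensions. ∎

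## IV. Gap solitons at zero detuning

### A. Fundamental solitons

This subsection holds for any $\delta$. We call a soliton **fundamental** if

$$
\eta:=\sup_{0\ne y\in Y}\frac{\int\rho|y|^2}{d\,\|y\|^2}<\frac13 . \tag{2}
$$

In words, its mean field lifts the orbitals of every other cell by less than a third of their distance to $\mu$. It suffices that $\rho<d/3$ for $|z|\ge\pi/2$. The density in the central cell is unrestricted.

Put $d'=(1-\eta)d$. Then $A\le-d'$ on $Y$, so we can define the Hermitian form

$$
a[f]=\max_{y\in Y}A[f+y].
$$

We call the soliton **lower** if $a\ge0$. This means that it is the lowest state of its own mean-field Hamiltonian once the other cells are eliminated. For $f\in H^2$, completing the square gives

$$
a[f]\le A[f]+\sup_{0\neq y\in Y}\frac{|\langle y,Af\rangle|^2}{d'\|y\|^2}. \tag{3}
$$

Since $\rho$ decays, $A$ has only discrete spectrum in $(-d,g)$.

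**Lemma 2.** *Let $\phi$ be fundamental.*

*(i) $\dim\ker A\le n$, and $A$ has at most $n$ eigenvalues in $[0,g)$, counted with multiplicity.*

*(ii) If $\dim\ker A=n$, then $\phi$ is lower.*

*(iii) If $n=2$ and $A$ has spectrum in $(0,g)$, then $\phi$ is lower and $\ker A=\mathbb C\phi$.*

*(iv) If $\phi$ is lower, then $A$ has no spectrum in $(-d',0)$.*

*If $\delta=0$ and $\rho$ is even, (i) and (ii) also hold within each parity sector, with $n_\lambda$ in place of $n$.*

*Proof.* Let $M\supset Y$ be a subspace on which $A\le0$. Let $F$ be a finite-dimensional span of eigenfunctions with eigenvalues in $(0,s]$, where $0<s<g$. Clearly $M\cap F=\{0\}$.

For $m\in M$, write $m=m'+m_F$ with $m_F\in F$ and $m'\perp F$. Then $A[m']\le0$, so for $f\in F$,

$$
A[m+f]=A[m']+A[m_F+f]\le s\|m+f\|^2 .
$$

On $\ker\Pi$ we have $A\ge Q\ge g$. Hence $\Pi$ is injective on $M\oplus F$, and Lemma 1 gives

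$$
\dim(M/Y)+\dim F\le n .
$$

Taking $M=Y\oplus\ker A$ proves (i). If $a[f]<0$ for some $f$, we may enlarge $M$ by $\mathbb Cf$, which proves (ii) and (iii). The same argument applies in each sector.

For (iv), suppose $Af=sf$ with $-d'<s<0$. Write $f=x+y$, where $y\in Y$ and $x$ is $A$-orthogonal to $Y$. Then $A[x]=a[f]\ge0$, and

$$
0=\operatorname{Re}\langle x-y,(A-s)f\rangle=(A-s)[x]-(A-s)[y]
$$

forces $x=y=0$. ∎

**Lemma 3.** *Let $\phi$ and $\tilde\phi$ be fundamental solitons with the same parameters. If the form $a$ of $\phi$ satisfies $a[\tilde\phi]\ge0$, then*

$$
J[\tilde\phi]-J[\phi]\ge\left(\frac12-\frac{\tilde\eta}{1-\eta}\right)\|\tilde\rho-\rho\|^2 . \tag{4}
$$

*The coefficient is positive. In particular, all lower solitons have the same density.*

*Proof.* Direct substitution gives $J[\tilde\phi]-J[\phi]=A[\tilde\phi]+\frac12\|\tilde\rho-\rho\|^2$. Since $A\tilde\phi=(\rho-\tilde\rho)\tilde\phi$, the Cauchy-Schwarz inequality gives

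$$
|\langle y,A\tilde\phi\rangle|^2\le\tilde\eta\, d\,\|y\|^2\|\tilde\rho-\rho\|^2 .
$$

Insert this in Eq. (3) to obtain Eq. (4). For two lower solitons, add Eq. (4) to its counterpart with the roles exchanged. ∎

In the first gap, Lemmas 2 and 3 already show that there is at most one fundamental soliton. At $\delta=0$ its parity is $\lambda_0$.

### B. Classification at arbitrary depth

We need one property of degenerate zero modes.

**Lemma 4.** *Let $\delta=0$ and $\gamma\Omega\ne0$. If $e_1,e_2\in\ker A$ are $\mathcal T$-real and linearly independent, then neither $e_1^\dagger e_2$ nor $e_1^\dagger\sigma_ze_2$ vanishes identically. Moreover, $|e_1|^2$ and $|e_2|^2$ are linearly independent.*

*Proof.* Write $e_j=(u_j,\bar u_j)^T$ and, for scalars, $\nabla=\partial_z+i\gamma$. Then

$$
\nabla^2u_j=\Omega\bar u_j+2(v\sin^2z+\rho-\mu)u_j .
$$

The Wronskian is constant and decays, so

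$$
\operatorname{Re}\left(\bar u_1\nabla u_2-\overline{\nabla u_1}\,u_2\right)=0. \tag{5}
$$

Zeros of $u_j$ are isolated. We work on an interval where $u_1u_2\ne0$.

If $e_1^\dagger\sigma_ze_2\equiv0$, then $u_2=ru_1$ with $r$ real. Equation (5) gives $r'=0$, contradicting independence.

If $e_1^\dagger e_2\equiv0$, then $u_2=iru_1$ with $r$ real. Differentiating $\operatorname{Re}(\bar u_1u_2)=0$ and using Eq. (5) shows that the current $\operatorname{Im}(\bar u_1\nabla u_1)$ vanishes. Its derivative is $\Omega\operatorname{Im}\bar u_1^2$, so the phase of $u_1$ is constant. The current then equals $\gamma|u_1|^2\ne0$, a contradiction.

Finally, $|e_1|^2=c^2|e_2|^2$ would make $e_1+ce_2$ and $e_1-ce_2$ pointwise orthogonal, which we have just excluded. ∎

**Theorem 2.** *Let $\delta=0$ and $n=2$, at any lattice depth.*

*(a) There is at most one fundamental soliton $\phi_\lambda$ of each parity $\lambda$. It is unpolarized and continues analytically in $(\mu,\gamma,\Omega,v)$ as long as Eq. (2) holds.*

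*(b) Let $\gamma\Omega\ne0$. Every polarized fundamental soliton is lower. The lower solitons, if any exist, are either a single soliton of definite parity or exactly two polarized solitons exchanged by $\mathcal P$. The latter have $S\ne0$ if $|\Omega|<\min(d',g)$.*

*Proof.* (a) By Theorem 1 and Lemma 2, a fundamental soliton $\phi$ of parity $\lambda$ spans the kernel of $A$ in its sector, and $a\ge0$ in that sector. By Eq. (4), two such solitons have the same density. They then have the same $A$ and coincide. Applying this to $\mathcal T\phi$ shows that $\phi$ can be chosen $\mathcal T$-real, so it is unpolarized.

On $\mathcal T$-real functions of parity $\lambda$, the linearization of Eq. (1) is $L=A+2\phi\phi^\dagger$. It is Fredholm of index zero, and $L\le-(1-3\eta)d$ on $Y$. Suppose $L\xi=0$, and let $y$ be the maximizer in $a[\xi]$. Then

$$
0\ge L[y]=L[\xi+y]\ge A[\xi+y]=a[\xi]\ge0 .
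$$

Hence $y=0$ and $\phi^\dagger\xi\equiv0$. It follows that $A\xi=0$, so $\xi\propto\phi$ and therefore $\xi=0$. The analytic implicit function theorem applies, and Eq. (2) is an open condition.

(b) If $\phi$ is polarized, then $\phi$ and $\mathcal T\phi$ are independent zero modes of $A$. So $\phi$ is lower by Lemma 2(ii).

All lower solitons share one density $\rho$, which is even because $\mathcal P$ maps lower solitons to lower solitons. If $\dim\ker A=1$, the lower soliton is unique and has definite parity.

Otherwise, $\ker A$ is spanned by normalized $\mathcal T$-real functions $e_\pm$ of parity $\pm1$. Every lower soliton is $\alpha e_++\beta e_-$, with

$$
\rho=|\alpha|^2|e_+|^2+|\beta|^2|e_-|^2+2\operatorname{Re}(\bar\alpha\beta)\,e_+^\dagger e_- .
$$

The last term is odd in $z$. By Lemma 4, $\operatorname{Re}(\bar\alpha\beta)=0$, and $\rho$ determines $|\alpha|$ and $|\beta|$. The lower solitons are therefore

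$$
\phi=|\alpha|e_+\pm i|\beta|e_- . \tag{6}
$$

If $\alpha\beta=0$, this is one soliton of definite parity. If $\alpha\beta\ne0$, these are two solitons with spin density $\phi^\dagger\sigma_z\phi=\pm2i|\alpha\beta|\,e_+^\dagger\sigma_ze_-\not\equiv0$.

In the latter case, $S=0$ would make $\sigma_ze_+$ orthogonal to $\ker A$. By Lemma 2, $\|A\sigma_ze_+\|\ge\min(d',g)$ would follow. But $A\sigma_ze_+=-\Omega\sigma_z\sigma_xe_+$ has norm $|\Omega|$. ∎

### C. Existence in deep lattices

We again allow any $\delta$. Call the parameters **deep** if

$$
v\ge v_0,\qquad \mu+\frac B2\le\frac v4,\qquad \operatorname{dist}(\mu,\operatorname{spec}H)\ge\varepsilon:=e^{-\sqrt v/10}, \tag{7}
$$

where $v_0$ is an absolute constant fixed in the proof below. There is no restriction on $\gamma$.

**Theorem 3.** *For deep parameters, $d\ge\varepsilon/2$ and the $n$th gap contains at least $n$ fundamental solitons. If $\delta=0$, at least $n_\lambda$ fundamental solitons have parity $\lambda$. Thus both parities occur in every gap with $n\ge2$, and the second gap contains exactly one fundamental soliton of each parity.*

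*Proof.* We truncate the nonlinearity outside the central cell, following del Pino and Felmer [19], and then show that the truncation is inactive. In Steps 1 and 3, $C$ denotes absolute constants.

*Step 1: the barriers.* Let $f$ be a bounded solution of $(H+W-E)f=0$ with $W\ge0$ and $E\le\mu$. Kato's inequality gives

$$
|f|''\ge2\left(v\sin^2z+W-v/4\right)|f| . \tag{8}
$$

Thus $|f|''\ge(v/2)|f|$ on $\pi/4\le|z|\le3\pi/4$. Comparison with a hyperbolic cosine yields

$$
|f|^2\le4\tau\sup|f|^2\quad\text{on }\tfrac\pi3\le|z|\le\tfrac{2\pi}3,\qquad \tau=e^{-\pi\sqrt{v/72}} . \tag{9}
$$

Note that $\tau/\varepsilon^3\le e^{-\sqrt v/15}$.

Consider the $n$ lowest Bloch waves at $k=0$, normalized on $I$, and let $t\le\mu-\varepsilon$ be their highest energy. Each has $\|\nabla f\|^2\le v/2$ and hence $\sup|f|^2\le C\sqrt v$. Comparison with free motion gives $n\le C\sqrt v$. By Eq. (9), every unit vector $f$ in their span satisfies

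$$
|f|^2\le Cv\tau,\qquad |(H-t)f|^2\le Cv^3\tau\qquad\text{on }\pi/3\le|z|\le\pi/2 .
$$

Fix a cutoff $\theta$ that equals $1$ on $|z|\le\pi/3$ and vanishes outside $I$. Then

$$
(H-t)[\theta f]=\operatorname{Re}\langle\theta^2f,(H-t)f\rangle+\tfrac12\|\theta'f\|^2\le Cv^2\tau .
$$

For large $v_0$ we have $\|\theta f\|^2\ge1/2$, and the min-max principle gives

$$
E_n\le t+Cv^2\tau\le t+\varepsilon/40 . \tag{10}
$$

Hence $d\ge\varepsilon/2$.

*Step 2: the truncated problem.* Choose a smooth, concave, nondecreasing function $w\le d/4$ with $w(s)=s$ for $s\le d/8$. Put $W(z,s)=s$ for $z\in I$ and $W(z,s)=w(s)$ otherwise. Define

$$
\tilde J[f]=Q[f]+\int dz\int_0^{|f|^2}W(z,s)\,ds .
$$

The second term is convex in $f$. Since $w+2sw'\le3d/4$,

$$
\tilde J[f+y]\le\tilde J[f]+\tilde J'[f]y-\tfrac d4\|y\|^2\qquad(y\in Y). \tag{11}
$$

Hence $j[f]=\max_{y\in Y}\tilde J[f+y]$ has a unique maximizer and is of class $C^2$. Its critical points on the $Q$-orthogonal complement $X$ of $Y$ correspond one-to-one to those of $\tilde J$. This is the saddle-point reduction [20].

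Write $X=Y_0\oplus Z$, with $Z$ $Q$-orthogonal to $Y_0$. For $f\in Z$, Lemma 1 provides $\hat y\in Y_0\oplus Y$ with $\Pi(f+\hat y)=0$. Then

$$
Q[f]=Q[f+\hat y]-Q[\hat y]\ge g\|f+\hat y\|^2+d\|\hat y\|^2 ,
$$

so $Q$ is coercive on $Z$.

The $Y_0$ component of $x\in X$ is fixed by the $Q$-products of $x$ with the orbitals. Integration by parts bounds these by a multiple of $\sup_I|x|$. For any $\alpha>0$, $\sup_I|x|\le\alpha\|x\|_{H^1}+C_\alpha\|x\|_{L^2(I)}$. Consequently there are $c_1,c_2>0$ with

$$
Q[x]\ge c_1\|x\|_{H^1}^2-c_2\|x\|_{L^2(I)}^2\qquad(x\in X). \tag{12}
$$

Since $j[x]\ge Q[x]+\frac12\int_I|x|^4$, the functional $j$ is coercive and bounded below.

On $X$, $j-Q$ is a maximum of convex functionals and is therefore convex. If $x_l\rightharpoonup x$ and $j'[x_l]\to0$, then

$$
2Q[x_l-x]\le(j'[x_l]-j'[x])(x_l-x)\to0 .
$$

Equation (12) and local compactness give $x_l\to x$. Thus $j$ satisfies the Palais-Smale condition and attains its minimum. On $Y_0$ we have $j=J$, which is negative on small spheres.

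We now use Clark's theorem [21]. An even $C^1$ functional that is bounded below, satisfies the Palais-Smale condition, vanishes at $0$, and is negative on a sphere in a real $m$-dimensional subspace has $m$ negative minimax critical values. If two of them coincide, there are infinitely many critical points at that level. In any case there are at least $m$ pairs $\pm x$ of nonzero critical points.

Apply this to the $\mathcal{PT}$-invariant functions, with $m=n$. At $\delta=0$, apply it also to the $\mathcal T$-real functions of parity $\lambda$, with $m=n_\lambda$. By symmetry, the points obtained are critical in the whole space. Within either class, different pairs are not related by a phase.

*Step 3: removal of the truncation.* Let $\phi\ne0$ be any critical point of $\tilde J$, and put $\rho_{\max}=\sup\rho$. For a real cutoff $\theta$, the equation implies

$$
\|\nabla(\theta\phi)\|^2+2\int(v\sin^2z-v/4)\,\theta^2\rho\le\|\theta'\phi\|^2 . \tag{13}
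$$

Fix a smooth $\zeta$ that vanishes on $I$ and equals $1$ for $|z|\ge2\pi/3$. Then

$$
(H-\mu+W1_{\mathbb R\setminus I})\,\zeta\phi=\tfrac12\zeta''\phi-\nabla(\zeta'\phi).
$$

The operator on the left has no spectrum in $(-3d/4,g)$, so its inverse has norm at most $3/\varepsilon$. By Eq. (13) with $\theta=\zeta'$, the right side has norm at most $\frac32\|\zeta''\phi\|$.

Equation (9) now gives $\|\zeta\phi\|^2\le C\rho_{\max}\tau/\varepsilon^2$. Equation (13) with $\theta=\zeta$ gives $\|\nabla(\zeta\phi)\|^2\le Cv\rho_{\max}\tau/\varepsilon^2$. Using $\sup|f|^2\le\|f\|\,\|\nabla f\|$, we obtain

$$
\sup_{\mathbb R\setminus I}\rho\le C\sqrt v\,\rho_{\max}\frac{\tau}{\varepsilon^2},\qquad N_{\rm out}:=\int_{\mathbb R\setminus I}\rho\le C\rho_{\max}\frac{\tau}{\varepsilon^2}.
$$

For large $v_0$, the maximum of $\rho$ therefore lies in $I$. There $W=\rho$, and Eq. (8) gives $\rho_{\max}\le v/4$. Equation (13) with $\theta=1$ also gives $\rho_{\max}\le\sqrt v\,N$. We can thus fix $v_0$ so that

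$$
\sup_{\mathbb R\setminus I}\rho\le\frac d{20},\qquad N_{\rm out}\le\frac{dN}{10v}. \tag{14}
$$

So $\phi$ solves Eq. (1) and has $\eta\le1/20$. The last assertion of the theorem follows from Theorems 1 and 2. ∎

### D. Spontaneous polarization

Write $J_\pm$ and $\rho_\pm$ for the actions and densities of $\phi_\pm$.

**Theorem 4.** *Let the parameters be deep, with $n=2$, $\delta=0$ and $\gamma\Omega\ne0$. Exactly one of the following holds: $\phi_+$ is lower, $\phi_-$ is lower, or there are exactly two polarized fundamental solitons. The third case occurs whenever*

$$
|J_+-J_-|<\tfrac13\|\rho_+-\rho_-\|^2 , \tag{15}
$$

*and the right side is always positive. If $J_+=J_-$, there are at least six fundamental solitons.*

*Proof.* Let $\phi$ be the soliton obtained from a global minimizer of $j$. If it is not $\mathcal T$-real up to a phase, it is lower by Lemma 2(ii).

Suppose it is $\mathcal T$-real. The second-order part of $\tilde J$ at $\phi$ is $A[\xi]+2\int(\operatorname{Re}\phi^\dagger\xi)^2$. For $\mathcal T$-real $f,y_1,y_2$ and $\xi=if+y_1+iy_2$, this equals $A[f+y_2]+L[y_1]$. Its maximum over $y_1,y_2\in Y$ is $a[f]$, which is nonnegative by minimality. Since $a[f_1+if_2]=a[f_1]+a[f_2]$ for $\mathcal T$-real $f_1,f_2$, the soliton is again lower. Theorem 2(b) now gives the trichotomy.

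If $\phi_\lambda$ is lower, Eq. (4) with $\eta,\tilde\eta\le1/20$ contradicts Eq. (15). If $\rho_+=\rho_-$, the two solitons are zero modes of the same $A$, contradicting Lemma 4.

Finally, let $J_+=J_-$ and apply Clark's theorem to all $\mathcal T$-real functions, with $m=2$. If $\pm\phi_+$ and $\pm\phi_-$ were the only nonzero critical points, the two minimax values would coincide with a finite critical set. This is impossible. So there is another $\mathcal T$-real fundamental soliton, which has no definite parity by Theorem 2(a). With its mirror image, $\phi_\pm$ and the polarized pair, this makes six. ∎

We next show that such crossings occur. At $B=0$ the factor $e^{-i\gamma z\sigma_z}$ removes $\gamma$, and the second gap of $H$ is the first gap of the scalar lattice.

**Theorem 5.** *Fix $v$ and $\mu$ in the second gap so that Eq. (7) holds strictly at $\delta=\Omega=0$. For each $m$ there is $\Omega_m>0$ with the following property. If $\delta=0$ and $0<|\Omega|<\Omega_m$, the half-line $\gamma>0$ contains $m$ disjoint open intervals on which the polarized pair exists. Each contains a point with $J_+=J_-$, and they are separated by values of $\gamma$ with no polarized fundamental soliton.*

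*Proof.* At $\gamma=B=0$, minimize $j$ over real even spinors with equal components. This gives a real even fundamental solution $u$ of

$$
u''=2(v\sin^2z+u^2-\mu)u .
$$

Since $\mu$ is in a gap, $u$ and its derivatives decay exponentially. By uniqueness, $\phi_\pm=u\,(e^{-i\gamma z},\pm e^{i\gamma z})^T/\sqrt2$ at $\Omega=0$.

The parameters remain deep for small $\Omega$, uniformly in $\gamma$. We expand about the spin-degenerate point $\Omega=0$, as was done for solitons without a lattice in Ref. [22]. From $\partial_\Omega J=\frac12\langle\phi,\sigma_x\phi\rangle$,

$$
J_+-J_-=\Omega F(2\gamma)+O(\Omega^2),\qquad F(q)=\int u^2\cos qz\,dz . \tag{16}
$$

We claim that $F$ changes sign infinitely often. On the imaginary axis, $U(s)=u(is)$ is real and solves $U''=2(b-U^2)U$, where $b=\mu+v\sinh^2s$. The quantity $\mathcal E=U'^2+(U^2-b)^2$ satisfies

$$
\mathcal E'=-2(U^2-b)b'\le2\sqrt{\mathcal E}\,b'\qquad(s\ge0).
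$$

Therefore $u$ continues analytically along the whole imaginary axis, and $U^2\le Ce^{2|s|}$.

Suppose that $F$ has one sign for $q\ge q_0$. By Fourier inversion, the function

$$
G(z)=\int_{q_0}^\infty|F(q)|\cos qz\,dq
$$

differs from $\pm\pi u^2$ by an entire function of exponential type at most $q_0$. The Fourier transform of a finite positive measure, if analytic at $0$, is given by its integral in a horizontal strip, and any boundary point of that strip on the imaginary axis is a singularity [23]. Since $G$ has no such singularity,

$$
\int_{q_0}^\infty|F(q)|\cosh qs\,dq=G(is)\le Ce^{\max(2,q_0)|s|}\qquad\text{for all real }s .
$$

This forces $F(q)=0$ for $q>\max(2,q_0)$. But $F$ is real analytic and $F(0)>0$. The claim follows.

Choose $0<\gamma_0<\dots<\gamma_m$ at which $F(2\gamma_i)$ alternates in sign. For small $\Omega$, Eq. (16) gives a crossing between each consecutive pair. The open condition (15) holds near each crossing.

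At $\gamma_i$, choose $\lambda$ with $\lambda\Omega F(2\gamma_i)<0$. At $\Omega=0$, the operator $A$ of $\phi_\lambda$ has a simple zero eigenvalue in each sector, and the two eigenfunctions have equal densities. The first-order change of $\rho$ therefore shifts both eigenvalues equally. The eigenvalue in sector $\lambda$ stays at zero, so the other becomes

$$
-\lambda\Omega F(2\gamma_i)/N+O(\Omega^2)>0 .
$$

By Lemma 2(iii), $\phi_\lambda$ is lower, and Theorem 4 excludes polarized solitons at $\gamma_i$. ∎

These are crossings of the action. They need not coincide with the crossing of the norms $N_\pm=-\partial_\mu J_\pm$ seen in Ref. [10].

### E. Stability

For any $\delta$, define

$$
\psi=\mathcal T\phi,\qquad \chi=\sigma_z\psi=(\bar\phi_2,-\bar\phi_1)^T .
$$

Time reversal of Eq. (1) gives $(A-\delta\sigma_z)\psi=0$, and $\sigma_zA\sigma_z=A-\Omega\sigma_x$. Hence

$$
A\psi=\delta\chi,\qquad A\chi=(\delta\sigma_z+\Omega\sigma_x)\chi,\qquad \phi^\dagger\chi\equiv0 . \tag{17}
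$$

In particular, $|A\chi|=B|\phi|$ at every point.

Perturbations $pe^{-i\omega t}+\bar qe^{i\bar\omega t}$ obey the Bogoliubov-de Gennes equation $\mathcal H\xi=\omega\Sigma\xi$ for $\xi=(p,q)$. The forms are

$$
\mathcal H[\xi]=A[p]+\bar A[q]+\int|\phi^\dagger p+\phi^Tq|^2,\qquad \Sigma[\xi]=\|p\|^2-\|q\|^2 .
$$

The essential spectrum is real, so the soliton is spectrally stable if all eigenvalues are real.

**Theorem 6.** *At any depth and detuning, a lower soliton in the second gap is spectrally stable if $4B\le d'$ and $D<\min(g,5d'/4)$. In particular, if $D<g$ at $\Omega=0$, the polarized solitons of Theorem 5 are spectrally stable for small $\Omega$.*

*Proof.* We count real eigenvalues by following the inertia of $\mathcal H-s\Sigma$, as in graphical Krein signature theory [24].

Let $E_-$ be the negative spectral subspace of $A$. By Lemma 2(iv), the spectrum of $A$ on it lies in $[-D,-d']$. For $f\in E_-$,

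$$
\int\rho|f|^2=A[f]-Q[f]\le(D-d')\|f\|^2 .
$$

Put $s_1=d'/2$ and $\hat\chi=\chi/\|\chi\|$. By Eq. (17), the component of $\hat\chi$ in $E_-$ has norm at most $B/d'$. For $\xi=(t\hat\chi+f,\bar h)$ with $f,h\in E_-$, it follows that

$$
\begin{aligned}
(\mathcal H-s_1\Sigma)[\xi]\le{}&\left(B-\tfrac{d'}2\right)|t|^2+3B|t|\,\|f\|-\tfrac{3d'}2\|f\|^2-\tfrac{d'}2\|h\|^2\\
&+2(D-d')\left(\|f\|^2+\|h\|^2\right).
\end{aligned}
$$

Under our hypotheses the right side is negative definite in $(t,f,h)$.

There is one more negative direction. The vector $(\phi,-(1-\kappa)\bar\phi)$ gives the value $-2s_1N\kappa+O(\kappa^2)$. Its cross terms with the vectors above are $O(\kappa)$, so it can be added to them for small $\kappa>0$.

Now let $\mathcal V\subset H^1$ be a space of finite dimension $m$ that contains $\chi$. We take it to be the sum of an $M$-dimensional subspace of $E_-$, all eigenfunctions of $A$ with eigenvalues in $[0,g)$, and a subspace of the spectral subspace for $[g,\infty)$. Let $\nu(s)$ be the number of negative directions of $\mathcal H-s\Sigma$ on $\mathcal V\oplus\bar{\mathcal V}$. For $s_2\in(D,g)$,

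$$
\nu(0)\le2M,\qquad \nu(s_1)\ge2M+2,\qquad \nu(s_2)\le M+2,\qquad \nu(+\infty)=m .
$$

The first and third bounds use $\mathcal H\ge A\oplus\bar A$. The third also uses Lemma 2(i) and $\bar A+s_2>0$.

These bounds survive adding a small positive multiple of the identity to $\mathcal H$ and moving $s_1,s_2$ slightly. We may thus assume that $0,s_1,s_2$ are not eigenvalues. The index $\nu$ changes only at eigenvalues, by at most their multiplicity. So there are at least $2+M+(m-M-2)=m$ positive eigenvalues. The symmetry $(p,q)\mapsto(\bar q,\bar p)$ gives $m$ negative ones. All $2m$ eigenvalues are therefore real, and they remain real when the added term tends to zero.

To pass to the full problem, note that a nonreal $\omega$ is an eigenvalue exactly when $1+R(\omega)$ is singular, where

$$
R(\omega)=\phi^\dagger(A-\omega)^{-1}\phi+\phi^T(\bar A+\omega)^{-1}\bar\phi .
$$

This operator is compact and analytic in $\omega$, and it tends to zero as $|\operatorname{Im}\omega|\to\infty$. Its singular points are thus isolated.

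Let the spaces $\mathcal V$ increase to a dense subspace of $H^1$. For nonreal $\omega$, the form of $A-\omega$ is coercive in modulus, so the Galerkin resolvents converge strongly from $H^{-1}$ to $H^1$. Multiplication by $\phi$ is compact from $L^2$ to $H^{-1}$. Hence the Galerkin operators $R_{\mathcal V}$ converge to $R$ in norm, locally uniformly in $\omega$.

Each $1+R_{\mathcal V}$ is invertible off the real axis. On a small circle around any nonreal point, the inverses are eventually uniformly bounded. By the maximum principle they are bounded at the center, so $1+R$ is invertible there.

For the last assertion, the two lowest $k=0$ levels at $\gamma=B=0$ both equal $\min\operatorname{spec}H$. Equation (10) then gives $D-d\le d/20$. At $B=0$ the numbers $D,d,g$ do not depend on $\gamma$, and each moves by at most $|\Omega|/2$ when $\Omega$ is switched on. Since $d'\ge19d/20$, the hypotheses hold for small $\Omega$. ∎

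## V. Gap solitons at nonzero detuning

A detuning breaks the parity, and the polarization takes over its role.

**Theorem 7.** *Let $n=2$, $\delta\ne0$ and $2B\le g$.*

*(a) At any depth, every fundamental soliton, with at most one exception, satisfies*

$$
\frac S\delta\le-\frac1{\sqrt{\delta^2+\Omega^2}} . \tag{18}
$$

*The exception is lower. If $2B\le d'$, it satisfies $S/\delta\ge1/B$.*

*(b) For deep parameters the exception exists and has $S/\delta\ge3/(4B)$. Thus exactly one fundamental soliton is polarized with the sign of $\delta$. There is at least one other, and all others are polarized oppositely.*

*Proof.* (a) By Eq. (17), the spectral measure of $A$ in the state $\psi$ has first, second and fourth moments

$$
\langle\psi,A\psi\rangle=\delta SN,\qquad \|A\psi\|^2=\delta^2N,\qquad \|A^2\psi\|^2=\delta^2B^2N .
$$

If $A$ has no spectrum in $(0,2B)$, the polynomial

$$
x(x-2B)(x+B)^2=x^4-3B^2x^2-2B^3x
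$$

is nonnegative on its spectrum. Taking its mean gives $-2\delta^2B^2-2B^3\delta S\ge0$, which is Eq. (18).

A soliton violating Eq. (18) therefore has spectrum in $(0,g)$. By Lemma 2(iii) it is lower with a simple kernel, and by Lemma 3 there is at most one such soliton. If $2B\le d'$, Lemma 2(iv) lets us use $x(x+2B)(x-B)^2$ in the same way. This gives $S/\delta\ge1/B$.

(b) Without the lattice the spectrum is a half-line, so no finite gap of $H$ is wider than $v$. Hence $B\le v/2$.

Let $\phi$ come from a global minimizer of $j$. The state $\psi$ has the same density, so $\tilde J[\psi]=J[\phi]+\delta SN$ and $\tilde J'[\psi]y=2\delta\operatorname{Re}\langle\chi,y\rangle$. Minimality and Eq. (11) give

$$
0\le j[\psi]-J[\phi]\le\delta SN+4\delta^2N_{\rm out}/d .
$$

By Eq. (14), $S/\delta\ge-2/(5v)>-1/B$. So $\phi$ is the exception and is lower.

Now take $\xi=\psi-(\delta/B)\chi$. Equation (17) gives $A[\xi]\le\delta SN-\delta^2N/B$ and $|A\xi|\le2|\delta||\phi|$. Inserting these in Eq. (3) and using $a[\xi]\ge0$, we obtain

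$$
\frac S\delta\ge\frac1B-\frac{4N_{\rm out}}{d'N}\ge\frac1B-\frac1{2v}\ge\frac3{4B}.
$$

Theorem 3 supplies a second soliton. ∎

The bounds in (a) are sharp. At $\gamma=0$, solitons whose spinor is an eigenvector of $\delta\sigma_z+\Omega\sigma_x$ have $S/\delta=\pm1/B$.

Some restriction on $B$ is also necessary. For $\gamma=0$ and $B$ well above the level spacing of a well, the two lowest bands carry the same spinor. The proof of Theorem 3, restricted to that spinor, then gives two solitons in the second gap with the same polarization $S=\delta/B$.

## VI. Conclusion

We have proved that, at zero detuning, the second gap holds at most one fundamental soliton of each parity and at most two polarized ones, at any lattice depth. In deep lattices both parity families exist, and the $n$th gap holds at least $n$ fundamental solitons. At each crossing of the two actions there are at least six, among them the polarized pair of Eq. (6). For weak Raman coupling the crossings are arbitrarily numerous, and this pair is spectrally stable in the lower part of the gap. With a detuning and $2B\le g$, a deep lattice has exactly one fundamental soliton polarized with the sign of $\delta$, and all others obey the sharp bound (18).

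Several questions remain open. Theorems 1, 2, 6 and 7(a) hold at the experimental depth $v=2$ whenever their stated hypotheses are met, but our constant $v_0$ is large, and we do not prove existence at that depth. We have not bounded the number of unpolarized solitons without definite parity. The stability of solitons that are not lower, and the number of density humps, are also not treated here.
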